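# Optimal Dynamic Edge Colouring Above Twice the Arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider edge colouring of a fully dynamic graph with maximum degree $\Delta$ and arboricity $\alpha$. Christiansen, Rotenberg and Vlieghe maintain $\Delta+O(\alpha)$ colours in amortised polylogarithmic time. We replace this sum by a maximum. Given a bound $\alpha_{max}$ on the arboricity, we maintain a proper colouring in which every edge $uv$ has colour at most
$$\max\{\deg(u),\ \deg(v),\ \lceil(2+\varepsilon)\alpha_{max}\rceil,\ q_0\},$$
where $q_0=\operatorname{poly}(\log n,\varepsilon^{-1})$. The worst-case update time is $\operatorname{poly}(\log n,\varepsilon^{-1})$. The algorithm is randomised and succeeds with high probability against an oblivious adversary.

Thus exactly $\Delta$ colours are used whenever $\Delta\ge\max\{(2+\varepsilon)\alpha_{max},q_0\}$. Both the number of colours and the factor 2 are optimal.

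## 1 Introduction and related work

A dynamic graph algorithm keeps a solution up to date while edges are inserted and deleted. In the edge-colouring problem, the solution assigns positive integers to the edges so that adjacent edges receive different ones. At least $\Delta$ colours are necessary, and $\Delta+1$ suffice by Vizing's theorem [21].

With $2\Delta-1$ colours, updates take $O(\log\Delta)$ time [5]. With $(1+\varepsilon)\Delta$ colours, Christiansen [11] gave a randomised algorithm with $\operatorname{poly}(\log n,\varepsilon^{-1})$ worst-case update time. Expected time $\operatorname{poly}(\varepsilon^{-1})$ was obtained for large degrees by Bhattacharya, Costa, Panski and Solomon [7], and for all $\Delta\ge\tilde\Theta(\varepsilon^{-2})$ by Ghaffari and Peng [14].

Sparse graphs admit smaller palettes. Christiansen, Rotenberg and Vlieghe [12] deterministically maintain a $\Delta(uv)+O(\alpha)$ colouring in amortised polylogarithmic time, where $\Delta(uv)=\max\{\deg(u),\deg(v)\}$. They ask what is possible in worst-case time. Independently, Bhattacharya et al. [6] obtained $\Delta+(4+\varepsilon)\alpha$ colours. Sadeh and Kaplan [20] lowered the additive term to $(2+\varepsilon)\alpha_{max}-1$, with logarithmic recourse but linear update time. In the static setting, Kowalik [17] computes a $\Delta$ colouring in $\tilde O(|E|\operatorname{poly}(\alpha))$ time when $\Delta\ge4\alpha$.

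**Our contribution.** We show that no additional colour is needed once $\Delta$ exceeds $(2+\varepsilon)\alpha$ and a polylogarithmic threshold $q_0$ (Theorem 10). The update time is worst-case and depends on neither $\Delta$ nor $\alpha$. Below $q_0$, one additional colour suffices (Corollary 11).

The factor 2 cannot be reduced. For even $\Delta$, the clique $K_{\Delta+1}$ has arboricity $\Delta/2+1$ and needs $\Delta+1$ colours. Every graph has $\alpha\le\Delta/2+1$, so the range left out consists of graphs of nearly the largest possible arboricity. On those we use at most $\varepsilon\alpha+O(1)$ additional colours.

Unlike the algorithms of [6, 12], ours is randomised, needs preprocessing, and has a very large exponent in its polylogarithmic bounds. Its explicit version adapts to the degrees but needs $\alpha_{max}$. Its fully adaptive version switches between stored colourings.

| Palette size | Update time | Notes | Reference |
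|---|---|---|---|
| $(1+\varepsilon)\Delta$ | $\operatorname{poly}(\log n,\varepsilon^{-1})$ | worst-case, randomised | [11] |
| $\Delta(uv)+O(\alpha)$ | $\operatorname{poly}(\log n)$ | amortised | [12] |
| $\Delta+(4+\varepsilon)\alpha$ | $O(\varepsilon^{-6}\log^6n)$ | amortised | [6] |
| $\Delta+(2+\varepsilon)\alpha_{max}-1$ | linear | logarithmic recourse | [20] |
| $\max\{\Delta(uv),\lceil(2+\varepsilon)\alpha_{max}\rceil,q_0\}$ | $\operatorname{poly}(\log n,\varepsilon^{-1})$ | worst-case, randomised | new |
| $\max\{\Delta_{max}+1,\lceil(2+\varepsilon)\alpha_{max}\rceil\}$ | $\operatorname{poly}(\log n,\varepsilon^{-1})$ | worst-case, randomised | new |

*Table 1: Dynamic edge-colouring algorithms.*

### 1.1 Notations

The graph $G$ is simple, has $n$ vertices, and starts without edges. The update sequence is fixed in advance and has length polynomial in $n$. We write $\Delta,\alpha$ for current values and $\Delta_{max},\alpha_{max}$ for bounds that hold throughout. For $0<\varepsilon\le1$ and a large constant $C$, put
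$$\delta=\varepsilon/400,\qquad \Lambda=\lceil C\delta^{-2}\log n\rceil,\qquad q_0=\Lambda^{1500}.$$

*With high probability* (w.h.p.) means with failure probability $n^{-\Omega(C)}$. Palettes of size at least $2n$ are handled by the greedy algorithm [5], so all our parameters are polynomially bounded. We therefore use only polynomially many high-probability events, and may assume that they all hold.

**Good graphs.** We work with oriented simple graphs that may also have *stubs*. A stub is an in-edge with a head and no tail. It counts towards the degree of its head, receives a colour, and may belong to a matching. Such a graph is *$(d,x)$-good* if every vertex has degree exactly $d$ and out-degree at most $(\frac12-x)d$.

**Steps and stages.** A *step of size $s$* inserts and deletes $s$ edges in total. Reversing an edge counts as a deletion and an insertion. Degree conditions need only hold between steps. To *maintain* an object means to process, w.h.p., each step of size $s$ in $s\cdot\operatorname{poly}(\Lambda)$ time.

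The algorithm is a chain of constantly many stages, so these time bounds compose. Each stage has its own random bits and reads only earlier stages. When analysing a stage we condition on the earlier ones, which fixes its whole input sequence. Unless stated otherwise, an object makes its random choices when it is created and keeps them.

### 1.2 Tools

We use the following known results.

**Orientations [10].** An orientation with out-degrees at most $(1+\varepsilon)\alpha+2$ can be kept explicitly and deterministically in $O(\varepsilon^{-6}\log^4n)$ worst-case update time.

**Small degrees [11].** If the degrees never exceed $j$, a $j+1$ edge colouring can be kept in $\operatorname{poly}(j,\log n)$ worst-case update time w.h.p.

**Beneš networks [3].** For $w$ a power of two, there is an explicit acyclic network with $w$ inputs, $w$ outputs, $O(w\log w)$ nodes, and in- and out-degrees at most 2. Every bijection from its inputs to its outputs is realised by vertex-disjoint paths.

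**Counting networks [1].** A *balancer* $(i,j)$ replaces the entries $x_i,x_j$ of a vector by $\lceil\frac{x_i+x_j}2\rceil,\lfloor\frac{x_i+x_j}2\rfloor$. For $K\ge2$ a power of two, there are $h\le\log^2K$ explicit layers of balancers, each a perfect matching of $\{1,\dots,K\}$, with the following property. On any vector of non-negative integers, the output depends only on the sum of the entries, and its entries differ by at most 1.

**Chernoff bounds.** Let $Z$ be a sum of variables in $[0,b]$, revealed one at a time, and let $\mu\ge b\Lambda$. If their conditional means always sum to at most $\mu$, then w.h.p. $Z\le\mu+\delta\sqrt{b\Lambda\mu}\le(1+\delta)\mu$. The symmetric lower bound holds if they always sum to at least $\mu$.

### 1.3 Roadmap

Section 2 constructs two kinds of short paths. Section 3 colours good graphs of polylogarithmic degree $d$ with exactly $d$ colours. It sets aside a random reserve and builds an *absorber*, which can be coloured together with any regular subgraph of the reserve of a prescribed degree. It then colours everything else, except for one such subgraph. The edge set of the absorber does not depend on which subgraph is left over, so changes never feed back into earlier stages. Section 4 reduces the general problem to this case without losing a colour.

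Several ideas are borrowed.

- The scheme of reserve, absorber and random packing comes from design theory; see Delcourt and Postle [13] and the cover-down method in [2].
- Absorbers built on a fixed template are due to Montgomery [18]. Routing networks play a similar role in [19].
- Augmenting along random walks goes back to Goel, Kapralov and Khanna [15], and random degree splitting to Karloff and Shmoys [16].
- Appendix A uses the standard analysis of random greedy matching, as in [4]. Stability of random packings under updates was exploited in [7, 8].

## 2 Dynamic paths in good graphs

Both lemmas use the surplus of in-edges over out-edges.

**Lemma 1 (Covering a vertex).** *Let $U$ be a set of vertices, $M$ a matching, and $Q$ a set of edges outside $M$. Suppose that, for some $a\ge\Lambda^2/2$, every vertex has at most $a$ out-edges in $Q$ and every vertex of $U$ has at least $(1+2\delta)a$ in-edges in $Q$. Given an uncovered $v_0\in U$, w.h.p. we can modify $M$ in $\operatorname{poly}(\Lambda)$ time so that it covers $v_0$ and all previously covered vertices of $U$. The added edges lie in $Q$ and have their heads in $U$.*

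*Proof.* We grow an alternating path. At $v_i$, choose uniformly an in-edge in $Q$ that is a stub or has an unvisited tail. Stop if it is a stub or its tail $u_{i+1}$ is uncovered. Otherwise append the edge of $M$ at $u_{i+1}$. If that edge has another endpoint and this endpoint lies in $U$, call it $v_{i+1}$ and continue. Otherwise stop.

Before each choice, the visited set is closed under taking partners in $M$. Hence the path is simple, and exchanging its edges gives the required matching.

Each of the first $\Lambda$ choices has at least $(1+2\delta)a-2\Lambda\ge(1+\delta)a$ options. On the other hand, $v_i$ determines $u_i$, which leaves at most $a$ possibilities for $v_{i-1}$. So at most $na^\Lambda$ walks reach a vertex $v_\Lambda$, and their total probability is at most $n(1+\delta)^{-\Lambda}$.

A choice takes $\operatorname{poly}(\Lambda)$ time. We use a search tree of in-edges, or inspect all of them when degrees are $\operatorname{poly}(\Lambda)$. ∎

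A *drain* from $u$ is a simple path that starts at $u$, follows edges from head to tail, and ends with a stub. Suppose that a drain is coloured alternately with two colours. Swapping them changes the set of colours at $u$ and at no other vertex.

**Lemma 2 (Drains).** *Let $d\ge q_0$. Suppose that all degrees are at most $d$, all in-degrees at least $(\frac12+\delta)d$, and all out-degrees at most $(\frac12-\delta)d$. We can maintain pairwise edge-disjoint drains, $\tau=\lfloor\delta d\rfloor$ from each vertex, each with at most $\Lambda$ edges. For all $u\ne w$, at most $2\Lambda$ drains from $u$ contain $w$.*

*Proof.* Each vertex stores two arrays. The first holds $\tau$ tokens followed by the out-edges. The second holds the in-edges in uniformly random order. We pair entries in equal positions.

A deletion moves the last entry into the gap. An insertion appends the edge and, in the second array, swaps it with a uniformly random position. These operations preserve uniformity and change $O(1)$ pairs.

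From a token, follow the paired in-edge to its tail. There it is an out-edge, so it is paired with another in-edge, and we continue. Since the pairing is injective, the resulting trails are edge-disjoint, repeat no edge, and end with stubs. Erasing cycles from them gives the drains.

For the length, trace the pairing in the opposite direction from a stub, revealing positions as needed. The position of the current in-edge is uniform among at most $d$ unrevealed positions. At least $2\delta d$ of these are paired with no out-edge. So the trace stops with probability at least $2\delta$ each time, and w.h.p. has at most $\Lambda$ edges.

For the last claim, reveal the trails from $u$ edge by edge. Each edge is uniform among at least $2\delta d-\tau\ge\delta d$ unrevealed in-edges, and at most one of these has tail $w$. Among the first $\tau\Lambda$ edges revealed, w.h.p. at most $2\Lambda$ have tail $w$.

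After a step we retrace only the trails that used a changed pair. Their drains count as new objects. ∎

## 3 Dynamic $d$ colouring for polylogarithmic $d$

In this section, $B$ is a dynamic $(d,8\delta)$-good graph with $q_0\le d\le2q_0$, and $N(v)$ is the neighbourhood of $v$ in $B$. We can afford $\operatorname{poly}(d)$ time per changed edge. Put
$$\rho=d/\Lambda^6,\quad m=\lceil d/\Lambda\rceil,\quad k=d-m,\quad \beta=\Lambda^{-8},\quad\gamma=\Lambda^{-33},\quad D=\lceil\rho-\beta k\rceil.$$
The palette consists of $m$ *absorber colours* and $k$ *main colours*.

### 3.1 Data structure

Each edge independently joins the *reserve* $R$ with probability $\Lambda^{-6}$, a set $F$ with probability $\Lambda^{-4}$, and a set $W$ otherwise. We apply Lemma 2 to $W$ and *mark* each drain with probability $\Lambda^{-3}$. Chernoff bounds give the following at every vertex $v$.

1. $|\deg_R(v)-\rho|\le\sqrt{\rho\Lambda}$. In particular, $0<D<\deg_R(v)\le2\rho$.
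2. In $F$, the in-degree is at least $\rho\Lambda^2/3$ and the out-degree is at most $\rho\Lambda^2$.
3. In $W$, the in-degree is at least $(\frac12+7\delta)d$, so Lemma 2 does apply.
4. At least $3\rho\Lambda^2$ marked drains start at $v$, and at most $2\rho\Lambda^3$ contain $v$.

### 3.2 The absorber

**Lemma 3.** *We can maintain a spanning $(m-D)$-regular subgraph $X\subseteq B\setminus R$ with the following property. For any dynamic spanning $D$-regular subgraph $P\subseteq R$, we can maintain a proper colouring of $X\cup P$ with the absorber colours. The edge set $X$ does not depend on $P$.*

*Proof.* We first put abstract labels on edges, and then assign colours to the labels.

**Networks.** Give each vertex $v$ a Beneš network with $2\rho\le w<4\rho$. It has at most $\rho\Lambda$ nodes. Keep $\deg_R(v)$ inputs, identified with the reserve edges at $v$, and keep $\deg_R(v)-D$ outputs. Delete the other inputs and outputs.

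The *labels* are the reserve edges and the inner nodes of all networks. A vertex *owns* the labels in its network. Every inner node and every output has a *list*, consisting of its predecessors and, for an inner node, the node itself. A list has at most three labels, and a label lies in at most four lists.

**Gadgets.** For each list $(x_1,\dots,x_t)$ in the network of $v$, we choose an in-edge of $v$ in $F$ as a *stem*. If the stem has a tail $u$, we also choose $t-1$ marked drains from $u$ as *legs*. The legs share no vertex other than $u$. The stem and legs form a *gadget*. Its *body* consists of $u$ and the vertices of the legs, and is empty if the stem is a stub.

We require that gadgets are edge-disjoint. We also require that each body avoids

- the owners of the labels in its list, and
- the bodies of all other gadgets whose lists meet its list.

Gadgets can be chosen greedily and deterministically. A new gadget must avoid at most nine bodies and three owners, and its second leg must avoid its first. This forbids at most $20\Lambda$ vertices. Of the at least $\rho\Lambda^2/3$ possible stems, at most $\rho\Lambda$ are in use and at most $20\Lambda$ are forbidden. Of the at least $3\rho\Lambda^2$ marked drains from $u$, at most $2\rho\Lambda^2$ are in use, by property 2. At most $40\Lambda^2$ meet a forbidden vertex, by Lemma 2.

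To *set* a gadget to $x_i$, label its stem $x_i$ and label leg $j$ alternately with $x_j$ and $x_{j+1}$. Leg $j$ starts with $x_j$ if $j<i$, and with $x_{j+1}$ otherwise. Whatever the setting, $u$ sees each label of the list once, and every other vertex of leg $j$ sees $x_j$ and $x_{j+1}$ once each.

**Absorbing $P$.** Each edge of $P$ receives itself as its label. At $v$, exactly $\deg_R(v)-D$ inputs lie outside $P$. Route them to the outputs along vertex-disjoint paths. Set the gadget of each non-input node on these paths to its predecessor on the path. Set the gadget of every other inner node to the node itself.

Now $v$ sees each label that it owns exactly once. By the requirements on bodies, no vertex sees a label twice. The set of vertices that see a label, called its *support*, does not depend on $P$.

The network of $v$ has $D$ fewer gadgets than labels. A body containing $v$ contributes equally many edges and labels at $v$. Hence:

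$(*)$ *The number of gadget edges at $v$ is the number of supports containing $v$, minus $D$.*

**Colouring the labels.** A support has at most $9\Lambda$ vertices. A vertex lies in at most $\rho\Lambda+3\rho\Lambda^2+4\rho\Lambda^3\le5\rho\Lambda^3$ supports. So a support meets at most $45\rho\Lambda^4\le m/2$ others. Whenever a label is created or its support changes, it draws a uniformly random absorber colour that is not held by any label whose support meets its own.

Fix a time, a vertex $v$ and a colour $c$. The supports and the order of the draws do not depend on the colours drawn. Each current label drew $c$ with conditional probability at most $2/m$. Consider the number of vertices of $N(v)$ in supports of colour $c$. It is a sum of terms of size at most $9\Lambda$, whose conditional means total at most $d\cdot5\rho\Lambda^3\cdot2/m\le\delta d/2$. W.h.p. it is at most $\delta d$.

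**Completing the absorber colours.** Let $U_c$ be the set of vertices in no support of colour $c$. We keep pairwise edge-disjoint matchings $M_c\subseteq W$ that avoid the legs, with $M_c$ covering exactly $U_c$.

To cover a vertex of $U_c$, apply Lemma 1 with $a=d/2$. Here $Q$ consists of the edges of $W$ that have all endpoints in $U_c$ and lie in no leg or matching. Legs and matchings use at most $4\rho\Lambda^3+m\le\delta d$ edges at a vertex. At most $\delta d$ of its neighbours lie outside $U_c$. So at least $(\frac12+5\delta)d$ in-edges remain, as required.

Let $X$ be the union of the gadgets and the matchings. By $(*)$ it is $(m-D)$-regular. In $X\cup P$, each absorber colour appears exactly once at every vertex.

**Updates.** If the reserve edges at $v$ change, we rebuild its network and gadgets. We also rebuild each gadget that loses its stem or a leg, and redraw the affected labels. We remove matching edges that were deleted, became part of a leg, or have an endpoint that left $U_c$. Lemma 1 then covers the exposed vertices.

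If $P$ changes at $v$, or a gadget or label of $v$ changes, we recompute the routing at $v$ and recolour the affected edges. This changes colours only. All of this takes $\operatorname{poly}(d)$ time per changed edge. ∎

### 3.3 Colouring the bulk

Let $Y=B\setminus(X\cup R)$. Its degrees are
$$k+D-\deg_R(v)=(1-\beta)k\pm2\sqrt{d\Lambda}.$$
Our goal is to colour all of $Y$ and part of $R$ so that every main colour forms a perfect matching.

Give each stub a private *phantom* tail. For every real or phantom vertex $v$ and main colour $c$, declare the pair $(v,c)$ *special* independently with probability $\beta$. The other pairs are *ordinary*. Chernoff bounds give:

5. For every edge, the number of colours special at both ends is $(1\pm\delta)\beta^2k$.
6. For every real $v$ and every $c$, at least $(\frac12+7\delta)\beta\rho$ reserve in-edges of $v$ have their other end special for $c$. At most $(\frac12-7\delta)\beta\rho$ reserve out-edges do.

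Define a hypergraph whose *points* are the edges of $Y$ and the ordinary pairs at their ends. Its *triples* are the sets $\{uv,(u,c),(v,c)\}$ of such points. Two triples share at most one point, because the graph is simple. A phantom pair lies in at most one triple. Put
$$g=(1-\beta)^2k,\qquad \xi=d^{-1/3},\qquad p(t)=(1+2gt)^{-1/2}.$$
Since $Y$ is independent of the special pairs, w.h.p. every non-phantom point lies in $(1\pm\xi)g$ triples.

We run a random greedy process. All points start *alive*. Each triple rings at an independent exponential time of rate 1. If its points are then all alive, it is *accepted* and they die. A phantom pair also dies at the end of an independent lifetime, which exceeds $t$ with probability $p(t)$. We stop at the time $T$ with $p(T)=\gamma$. Each accepted triple gives its colour to its edge, which yields a proper partial colouring of $Y$.

**Lemma 4.** *We can maintain the accepted triples. For any set of at most $d$ points chosen independently of the ring times and lifetimes, w.h.p. at most $2\gamma d$ of them are alive at time $T$.*

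*Proof.* See Appendix A. ∎

A *leftover edge* is an uncoloured edge of $Y$. A *hole* is a real ordinary pair that is still alive. By Lemma 4, each vertex $u$ has at most $2\gamma d$ leftover edges and at most $2\gamma d$ holes. Each set $N(u)\times\{c\}$ also contains at most $2\gamma d$ holes.

We remove these defects with two kinds of *patch*. A special pair $(u,c)$ is *taken* if a patch puts colour $c$ on an edge at $u$.

- A leftover edge receives a uniformly random colour that is special and not taken at both ends.
- A hole $(v,c)$ gives colour $c$ to a reserve in-edge $u\to v$. This edge is uniform among those that are in no patch and have $(u,c)$ special and not taken.

**Lemma 5.** *We can maintain patches for all leftover edges and holes. For every $v$ and $c$, at most $\delta\beta^2d$ pairs at $v$ are taken, and at most $\delta\beta^2d$ pairs in $N(v)\times\{c\}$ are taken.*

*Proof.* After a step, discard the patches of defects that no longer exist. Also discard all hole patches at vertices whose incident edges in $B$ changed. Then draw the missing patches one by one. This schedule does not depend on the outcomes of the draws. We abort if a draw has fewer than $\beta^2d/2$ options.

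Fix a step and one of the sets $S$ of pairs in the statement, so $|S|\le d$. A special pair $(u,c)$ can be taken only by a leftover edge at $u$ or by a hole in $N(u)\times\{c\}$. These are at most $4\gamma d$ defects, and each takes the pair through at most one option. So the number of taken pairs in $S$ is a sum of terms of size at most 2, whose conditional means total at most
$$d\cdot4\gamma d\cdot\frac2{\beta^2d}=\frac8\Lambda\,\beta^2d\le\frac{\delta\beta^2d}2.$$
The stated bounds therefore hold w.h.p., up to any abort.

While they hold, a leftover edge has at least $(1-\delta)\beta^2k-2\delta\beta^2d$ options, by property 5. A hole has at least $\beta\rho/2-\delta\beta^2d-2\gamma d$ options, by property 6. Here we use that a reserve in-edge of $v$ can only patch a hole at $v$. Since $\beta\rho=\Lambda^2\beta^2d$, both numbers exceed $\beta^2d/2$, and no abort occurs. ∎

### 3.4 Completing the main colours and full algorithm

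All of $Y$ is now coloured. Colour $c$ is missing exactly on the set $V_c$ of real vertices $v$ for which $(v,c)$ is special and not taken.

**Lemma 6.** *We can maintain, for each main colour $c$, a matching in $R$ that covers exactly $V_c$. These matchings are edge-disjoint from each other and from the patches.*

*Proof.* Each reserve edge draws a *tag*, uniformly among the colours special at both its ends. Let $Q_c$ be the set of reserve edges that have tag $c$, are in no patch, and have all real endpoints in $V_c$.

Before the tags are revealed, a vertex of $V_c$ has at least
$$(\tfrac12+7\delta)\beta\rho-\delta\beta^2d-2\gamma d\ge(\tfrac12+6\delta)\beta\rho$$
candidate in-edges for $Q_c$, and at most $(\frac12-7\delta)\beta\rho$ candidate out-edges. The tags are independent of the patches. By property 5, each candidate has tag $c$ with probability $1/((1\pm\delta)\beta^2k)$.

Put $\kappa=\rho/(\beta k)\ge\Lambda^2$. W.h.p. every vertex of $V_c$ has at least $(\frac12+4\delta)\kappa$ in-edges and at most $\kappa/2$ out-edges in $Q_c$.

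We keep the matching of colour $c$ inside $Q_c$. After a step, we remove the edges that left $Q_c$ and cover each exposed vertex of $V_c$ by Lemma 1, with $a=\kappa/2$. ∎

**Theorem 7.** *For $q_0\le d\le2q_0$, we can maintain a proper $d$ edge colouring of a dynamic $(d,8\delta)$-good graph.*

*Proof.* By Lemmas 4, 5 and 6, the main colours form $k$ disjoint perfect matchings in $Y\cup R$ whose union contains $Y$. The uncoloured edges outside $X$ therefore form a subgraph $P\subseteq R$. Every vertex has degree $d-(m-D)-k=D$ in $P$. Lemma 3 colours $X\cup P$ with the other $m$ colours. This last operation changes nothing that another stage reads. ∎

## 4 Dynamic $\max\{\Delta(uv),q\}$ colouring

Fix an integer $q\ge q_0$. We first extend Theorem 7 to degree $q$, and then handle vertices of larger degree.

### 4.1 Splitting the graph exactly

A random split leaves small errors in the degrees. Each vertex corrects its own errors by swapping drains, as directed by a counting network.

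**Lemma 8.** *We can maintain a proper $q$ edge colouring of a dynamic $(q,10\delta)$-good graph.*

*Proof.* Let $K$ be the power of two with $\bar d=q/K\in[q_0,2q_0)$. If $K=1$, apply Theorem 7. Otherwise take a counting network of width $K$ with $h$ layers. Let $(d_1,\dots,d_K)$ be its output on vectors of sum $q$, so $q_0\le d_i\le2q_0$.

We split the edges into $K$ parts, where part $i$ is $(d_i,8\delta)$-good. Theorem 7 then colours the parts with disjoint palettes of total size $q$.

**Tentative parts.** Maintain drains by Lemma 2. Each drain is *active* with probability $\delta$. An active drain picks a uniformly random balancer $(i,j)$. It puts its edges alternately in parts $i$ and $j$, starting with a random one of the two. Every other edge picks a uniformly random part.

Each edge is then in part $i$ with probability $1/K$. The degree $x_i(v)$ of $v$ in part $i$ is a sum of independent terms of size at most 2. W.h.p. $|x_i(v)-\bar d|\le\sqrt{\bar d\Lambda}$.

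**Correction.** Each vertex $v$ evaluates the counting network on $(x_1(v),\dots,x_K(v))$. All intermediate values stay between the smallest and largest input. So each balancer transfers at most $2\sqrt{\bar d\Lambda}$ units.

For each balancer and each of its two parts, consider the active drains from $v$ that picked this balancer and start in this part. Their expected number is $\lfloor\delta q\rfloor\delta/(hK)\ge2\bar d/\Lambda^3$. W.h.p. there are more than $2\sqrt{\bar d\Lambda}$.

If a balancer transfers $z$ units from $i$ to $j$, take $z$ of its drains from $v$ that start in part $i$, and swap the two parts along them. Each swap moves one unit at $v$ and changes no degree elsewhere. After all swaps, every vertex has degree exactly $d_i$ in part $i$.

**Out-degrees.** An out-edge of $v$ can end in part $i$ only if it picked $i$ itself, or lies on an active drain whose balancer contains $i$. This has probability at most $(1+\delta)/K$. These events are independent, as a drain contains at most one out-edge of $v$. W.h.p. the out-degree in part $i$ is at most
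$$(1+\delta)^2(\tfrac12-10\delta)\bar d\le(\tfrac12-8\delta)d_i.$$

**Updates.** A step of size $s$ changes $O(s)$ drains, and hence causes $O(s\Lambda)$ unit changes to the numbers $x_i(v)$. Each vertex stores all intermediate values of its network. A unit change affects one balancer per layer and changes its transfer by at most 1.

For each vertex, balancer and starting part, we store the swapped and the unswapped drains in two lists. Restoring the correct numbers of swaps then takes $s\cdot\operatorname{poly}(\Lambda)$ time. ∎

### 4.2 Adapting to the degrees

**Lemma 9.** *In a dynamic oriented graph with out-degrees at most $a=(\frac12-10\delta)q$, we can maintain a proper colouring in which each edge $u\to v$ has colour at most $\max\{\deg(v),q\}$.*

*Proof.* For every $c>q$ we keep a matching of colour $c$, subject to two invariants.

1. It covers every vertex of degree at least $c$.
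2. Each of its edges has a head of degree at least $c$.

The edges in none of these matchings form the *pool*. After a step of size $s$, we return to the pool the edges that violate Invariant 2. There are $O(s)$ of them, and we find them by looking up colours at vertices whose degree fell. Then $O(s)$ pairs $(v,c)$ violate Invariant 1.

By Invariant 2, a vertex $v$ of degree more than $q$ has at most $\deg(v)-q$ in-edges outside the pool. It has at least $\deg(v)-a$ in-edges in total. So at least $q-a\ge(1+2\delta)a$ of them lie in the pool.

We repair each violation by Lemma 1, where $Q$ is the pool and $U$ is the set of vertices of degree at least $c$. This creates no new violation of either invariant.

By Invariant 1, the pool has maximum degree at most $q$. Adding stubs makes it $(q,10\delta)$-good, and Lemma 8 colours it with $\{1,\dots,q\}$. ∎

### 4.3 Full algorithm

**Theorem 10.** *Let $0<\varepsilon\le1$, let $\alpha_{max}$ be given, and put $q=\max\{\lceil(2+\varepsilon)\alpha_{max}\rceil,q_0\}$. There is a randomised algorithm that explicitly maintains a proper colouring in which every edge $uv$ has colour at most $\max\{\Delta(uv),q\}$. Preprocessing takes $nq\cdot\operatorname{poly}(\log n,\varepsilon^{-1})$ time, and every update takes $\operatorname{poly}(\log n,\varepsilon^{-1})$ time. These guarantees hold w.h.p. over any polynomial-length update sequence fixed in advance.*

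*Proof.* Run the orientation algorithm of [10] with parameter $\varepsilon/10$. The out-degrees are at most
$$\frac{1+\varepsilon/10}{2+\varepsilon}\,q+2\le\Big(\frac12-\frac\varepsilon8\Big)q+2\le\Big(\frac12-10\delta\Big)q.$$
Each update to $G$ is a step of size $\operatorname{poly}(\Lambda)$ in the oriented graph, so Lemma 9 applies. Preprocessing builds all stages on the graph with $q$ stubs at each vertex. ∎

**Corollary 11.** *The following hold with the same update time and probability guarantee.*

1. *Given $\Delta_{max}$ and $\alpha_{max}$, we can explicitly maintain a colouring with $\max\{\Delta_{max}+1,\lceil(2+\varepsilon)\alpha_{max}\rceil\}$ colours.*
2. *Given neither bound, and after $n^2\operatorname{poly}(\Lambda)$ preprocessing, we can maintain a pointer to a stored colouring of $G$. It uses at most $\max\{\Delta,(2+\varepsilon)\alpha\}$ colours if $\Delta\ge q_0$, and at most $\Delta+1$ colours otherwise.*

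*Proof.* For the first claim, use [11] if $\Delta_{max}<q_0$, and Theorem 10 otherwise.

For the second, run [11] for each $j<q_0$ on the edges with $\Delta(uv)\le j$. An update changes $O(j)$ edges of this subgraph. If $\Delta<q_0$, point to the copy with $j=\Delta$.

Also let $q_{i+1}=\lfloor(1+\varepsilon/10)q_i\rfloor$, stopping at the first value that is at least $3n$. Orient $G$ as in Theorem 10. Let $G_i$ contain the first $\lfloor(\frac12-10\delta)q_i\rfloor$ out-edges of each vertex, and run Lemma 9 on $G_i$ with $q=q_i$. A change to the orientation changes $O(1)$ edges of each $G_i$.

If $\Delta\ge q_0$, point to the least $i$ with $G_i=G$. For $i=0$, this copy uses $\Delta$ colours. For $i>0$, minimality gives $(\frac12-10\delta)q_{i-1}<(1+\varepsilon/10)\alpha+2$. Hence $\alpha=\Omega(q_0)$ and
$$q_i\le\frac{2(1+\varepsilon/10)^2}{1-\varepsilon/20}\,\alpha+5\le(2+\varepsilon)\alpha.\qquad∎$$

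## 5 Conclusion

An optimal edge colouring can be maintained in polylogarithmic worst-case time once the maximum degree exceeds both $(2+\varepsilon)\alpha$ and a polylogarithmic threshold. This remains true when $\varepsilon$ is inverse polylogarithmic.

We have not obtained $\Delta+1$ colours in polylogarithmic time for all graphs. The missing graphs have large $\Delta$ and contain a subgraph of average degree $(1-o(1))\Delta$. There the surplus of in-edges vanishes and our paths become long. The question in [12] about $\Delta+O(\Delta^{1-\varepsilon})$ colours is also not settled here for those graphs.

It would be interesting to derandomise Theorem 10, to reduce its exponents, and to make $q_0$ independent of $n$.

## References

1. J. Aspnes, M. Herlihy, N. Shavit. Counting networks. *J. ACM*, 1994.
2. B. Barber, S. Glock, D. Kühn, A. Lo, R. Montgomery, D. Osthus. Minimalist designs. *Random Struct. Algorithms*, 2020.
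3. V. E. Beneš. Optimal rearrangeable multistage connecting networks. *Bell Syst. Tech. J.*, 1964. See also F. T. Leighton, *Introduction to Parallel Algorithms and Architectures*, Section 3.2.
4. P. Bennett, T. Bohman. A natural barrier in random greedy hypergraph matching. *Combin. Probab. Comput.*, 2019.
5. S. Bhattacharya, D. Chakrabarty, M. Henzinger, D. Nanongkai. Dynamic algorithms for graph coloring. SODA 2018.
6. S. Bhattacharya, M. Costa, N. Panski, S. Solomon. Arboricity-dependent algorithms for edge coloring. SWAT 2024.
7. S. Bhattacharya, M. Costa, N. Panski, S. Solomon. Nibbling at long cycles: dynamic (and static) edge coloring in optimal time. SODA 2024.
8. S. Bhattacharya, F. Grandoni, D. Wajc. Online edge coloring algorithms via the nibble method. SODA 2021.
9. S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.*, 1995.
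10. C. Chekuri, A. B. G. Christiansen, J. Holm, I. van der Hoog, K. Quanrud, E. Rotenberg, C. Schwiegelshohn. Adaptive out-orientations with applications. SODA 2024.
11. A. B. G. Christiansen. The power of multi-step Vizing chains. STOC 2023.
12. A. B. G. Christiansen, E. Rotenberg, J. Vlieghe. Sparsity-parameterised dynamic edge colouring. SWAT 2024.
13. M. Delcourt, L. Postle. Refined absorption: a new proof of the existence conjecture. arXiv, 2024.
14. M. Ghaffari, S. Peng. Constant-time dynamic edge coloring via dynamic splitting and LLL. arXiv:2611.06611.
15. A. Goel, M. Kapralov, S. Khanna. Perfect matchings in $O(n\log n)$ time in regular bipartite graphs. *SIAM J. Comput.*, 2013.
16. H. Karloff, D. Shmoys. Efficient parallel algorithms for edge coloring problems. *J. Algorithms*, 1987.
17. Ł. Kowalik. Edge-coloring sparse graphs with $\Delta$ colors in quasilinear time. ESA 2024.
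18. R. Montgomery. Spanning trees in random graphs. *Adv. Math.*, 2019.
19. A. Müyesser, A. Pokrovskiy. A random Hall–Paige conjecture. arXiv, 2022.
20. Y. Sadeh, H. Kaplan. Beyond Vizing chains: improved recourse in dynamic edge coloring. arXiv:2602.09497.
21. V. G. Vizing. On an estimate of the chromatic class of a $p$-graph. *Diskret. Analiz*, 1964.

## A Random greedy matching

We prove Lemma 4. A triple is *available* if its three points are alive. Note that $p'=-gp^3$ and $\int_0^Tgp^2\,dt=\ln(1/\gamma)$. The lifetime of a phantom pair ends at rate $gp^2$.

We use the continuous-time Freedman inequality [9]. Suppose that a martingale starts at 0, has jumps of size at most $b$, and has predictable quadratic variation at most $\sigma^2$. Then it ever exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2\sigma^2+2bx))$.

**Surviving points.** We track families $\mathcal F$ of disjoint $j$-sets of points, of two kinds.

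- With $j=1$: the given set, enlarged to exactly $d$ points.
- With $j=2$: for each non-phantom point $x$, the pairs of points that form a triple with $x$.

In both cases $d/2\le|\mathcal F|\le d$. Let $Z(t)$ be the number of members of $\mathcal F$ that are entirely alive, divided by $|\mathcal F|p(t)^j$. Put $f(t)=\xi p(t)^{-14}$, so that $f\le\Lambda^{-38}$ on $[0,T]$. Stop the analysis at the first time that some family has $|Z-1|>f$.

Before that time, each alive non-phantom point lies in $(1\pm\xi)(1\pm f)gp^2$ available triples. An alive phantom pair dies at a rate between $gp^2$ and $gp^2+1$. Two points share at most one triple, and $fgp^2\ge\xi g$ is large. Hence each alive member of $\mathcal F$ is destroyed at rate $(1\pm3f)jgp^2$.

The factor $p^{-j}$ grows at relative rate $jgp^2$. So the drift of $Z$ has absolute value at most
$$(1+f)\cdot6fgp^2\le7fgp^2=f'/2.$$
The accumulated drift is at most $(f(t)-\xi)/2$.

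An event kills at most three points, so the jumps of $Z$ have size at most $b=6/(d\gamma^2)$. The jumps decrease $Z$ at expected rate at most $3gp^2$. Thus the martingale part of $Z$ has predictable quadratic variation at most $3b\ln(1/\gamma)$. It exceeds $\xi/2$ in absolute value with probability at most
$$2\exp\!\Big(-\frac{d^{1/3}\gamma^2}{200\ln(1/\gamma)}\Big)\le e^{-\Lambda}.$$

W.h.p. all families therefore satisfy $|Z-1|\le f/2$ up to and including the stopping time. So the analysis is not stopped by time $T$. For $j=1$, this leaves at most $2\gamma d$ alive points. For $j=2$, it shows that every alive point lies in at most $2gp(t)^2$ available triples throughout.

**Stability.** Compare the runs before and after a step of size $s$ in $Y$. They share the ring times and lifetimes of all common objects. Treat a point that is absent from a run as dead in that run. Call a point *discrepant* if it is alive in exactly one run. Initially there are $z\le s(k+1)$ discrepant points.

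A *disagreement* occurs when a triple rings while it is available in exactly one run. Such a triple contains a discrepant point, which then ceases to be discrepant. At most two other points become discrepant. No other event creates a discrepancy.

After $r$ disagreements there are thus at most $z+r$ discrepant points. While both runs obey the bound above, the next disagreement occurs at rate at most $2gp^2(z+r)$. Hence $z+r$ is dominated by a pure birth process with $z$ initial individuals and rate $2gp^2$ per individual. At time $T$, its size is a sum of $z$ geometric variables, each of mean
$$\exp\Big(\int_0^T2gp^2\,dt\Big)=\gamma^{-2}.$$
W.h.p. the two sets of accepted triples therefore differ in at most $z\gamma^{-2}\Lambda=s\cdot\operatorname{poly}(\Lambda)$ triples.

**Updating the matching.** We use a priority queue ordered by ring time. It initially holds the new triples and all triples that meet a deleted one. We re-evaluate triples in this order. When the status of a triple changes, we enqueue the later triples that meet it.

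Every evaluation is final, because it depends only on earlier triples and on lifetimes. Each triple meets at most $3d$ others, so the update takes $s\cdot\operatorname{poly}(\Lambda)$ time.

The algorithm uses ring times and lifetimes only in comparisons with each other and with $T$. W.h.p., $O(\log n)$ bits of precision decide all of these comparisons. ∎
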